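\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Hearing the weights of K\"ahler weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
What does the spectrum of a K\"ahler metric reveal about the weights of a weighted projective space $\C P^m(\bN)$ with isolated singularities? We show that, for every $m\ge2$ and every K\"ahler metric, the Hodge spectra determine all elementary symmetric functions of the weights except the $m$-th. They therefore determine the weights outside an explicit set of density zero. For extremal metrics there are no exceptions, and for extremal planes the spectrum on functions suffices. This proves a conjecture of Abreu, Dryden, Freitas and Godinho for these metrics. We also correct the heat coefficient on $1$-forms used by those authors, and find exactly what the complete heat expansions of a plane say about its weights.
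\end{abstract}

\subjclass[2020]{Primary 58J50; Secondary 53C22, 53C55, 58J53}
\keywords{Laplace spectrum, heat invariants, wave trace, weighted projective spaces}
\maketitle

\section{Introduction}

A weighted projective space $\C P^m(\bN)$ is a compact complex orbifold specified by a vector $\bN=(N_1,\dots,N_{m+1})$ of positive integers. Throughout, $m\ge2$ and the weights $N_1\le\dots\le N_{m+1}$ are pairwise coprime, so the singularities are isolated. We ask whether two such spaces with isospectral K\"ahler metrics must have the same weights.

The question is due to Abreu, Dryden, Freitas and Godinho \cite{ADFG}. Their main theorem states that, for $m=2$, the spectra on functions and $1$-forms determine the weights. They conjecture that functions suffice, and leave higher dimensions open. Guillemin, Uribe and Wang \cite{GUW} introduced the wave trace into the problem. They work with a different metric, the quotient of the round metric of $S^{2m+1}$, and recover the weights for $m=2$ and in many cases in higher dimensions. For equivariant spectra see \cite{DGS}, and for the rigidity of the Fubini--Study metric among K\"ahler manifolds see \cite{LX}.

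The main theorem of \cite{ADFG} needs a correction. Its proof takes the contribution of a singular point to the heat trace on $1$-forms to be four times its contribution on functions. With the correct contribution, the Euler characteristic, on which that proof relies, cancels out (Remark \ref{rem:error}). What is heard instead is the sum of the weights.

Let $e_k=e_k(\bN)$ be the elementary symmetric functions of the weights. Call $\bN$ \emph{exceptional} if some other pairwise coprime vector has the same $e_k$ for all $k\ne m$. For example, the triples
\begin{equation}\label{eq:ex}
(2,\,12n+1,\,18n+3),\qquad (3,\,6n+1,\,24n+2)\qquad(n\ge1)
\end{equation}
have the same sum and the same product. Our first result holds in all dimensions.

\begin{Theorem}\label{thm:1}
Equip $M=\C P^m(\bN)$ with any K\"ahler metric.
\begin{enumerate}
\item The spectra on $p$-forms, $0\le p<m$, determine $e_k$ for every $k\neq m$. In particular they determine the weights if $\bN$ is not exceptional. The number of exceptional vectors with entries at most $X$ is $O(X^{m+1-\frac1{m+1}+\varepsilon})$ for every $\varepsilon>0$.
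\item Suppose that $m\ge3$ and that the metric is extremal. Then, whether or not $\bN$ is exceptional, any $\C P^m(\bN')$ with a K\"ahler metric having these same spectra satisfies $\bN'=\bN$ and is isometric to $M$.
\end{enumerate}
\end{Theorem}

Pairwise coprime vectors have positive density \cite{To}, so almost none of them is exceptional. Next we prove the conjecture of \cite{ADFG} for extremal metrics and for metrics near them.

\begin{Theorem}\label{thm:2}
Two weighted projective planes with isolated singularities and extremal K\"ahler metrics that are isospectral on functions have the same weights, and are isometric. The weights are still determined by this spectrum within a $C^\infty$-open set of K\"ahler metrics containing all the extremal ones.
\end{Theorem}

We do not settle the conjecture for arbitrary K\"ahler metrics, nor the statement of \cite{ADFG} for arbitrary K\"ahler metrics and exceptional weights. Our last theorem shows that heat invariants, even all of them together, cannot prove either statement.

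\begin{Theorem}\label{thm:3}
Two planes $\C P^2(\bN)$ and $\C P^2(\bN')$ admit K\"ahler metrics whose heat expansions agree to all orders
\begin{enumerate}
\item on functions, if and only if they have the same $e_1^2/e_3$;
\item on $p$-forms for every $p$, if and only if they have the same $e_1$ and $e_3$.
\end{enumerate}
\end{Theorem}

Part (2) applies, for instance, to the pairs \eqref{eq:ex}. The additional invariant that handles extremal metrics is the length of the shortest closed geodesic, which we compute by reducing the geodesic equation to Hill's equation.

In \S\ref{sec:pre} we collect background and study exceptional weights. In \S\ref{sec:top} we express combinations of local heat coefficients as topological integrals. The shortest closed geodesic is found in \S\ref{sec:geo}, and the singular terms of the heat expansion are computed in \S\ref{sec:heat}. The theorems are proved in \S\ref{sec:main}.

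\section{Preliminaries}\label{sec:pre}

\subsection{Weighted projective spaces}
The orbifold $M=\C P^m(\bN)$ is the quotient of $S^{2m+1}$ by the circle action $z_j\mapsto e^{iN_j\theta}z_j$. Its only possible singularities are the coordinate points. At the $i$-th of these, an $N_i$-th root of unity $\zeta$ acts on the tangent space with eigenvalues $\zeta^{N_j}$, $j\ne i$. We always write
\[
a=N_m,\qquad b=N_{m+1}
\]
for the two largest weights. Primed symbols refer to a second vector $\bN'$.

The class $h=c_1(\mathcal O(1))$ spans $H^2(M;\R)$, and $\int_Mh^m=1/e_{m+1}$. The Euler sequence gives $c_k(TM)=e_kh^k$. Thus a K\"ahler form $\omega$ has class $\sigma h$ with $\sigma>0$, and
\begin{equation}\label{eq:chern}
\int_M c_k\,\omega^{m-k}=\frac{\sigma^{m-k}e_k}{e_{m+1}},\qquad
\int_Mc_1c_{m-1}=\frac{e_1e_{m-1}}{e_{m+1}},\qquad \int_Mc_m=\sum_i\frac1{N_i}.
\end{equation}
Let $\tau$, $Ric$ and $R$ be the scalar, Ricci and full curvatures, with their tensor norms. The standard K\"ahler identities \cite[Ch.~2]{Be} read
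\begin{equation}\label{eq:apte}
\begin{gathered}
\int\tau=\frac{4\pi}{(m-1)!}\int c_1\omega^{m-1},\qquad
\int(\tau^2-2|Ric|^2)=\frac{16\pi^2}{(m-2)!}\int c_1^2\omega^{m-2},\\
\int(|R|^2-4|Ric|^2+\tau^2)=\frac{32\pi^2}{(m-2)!}\int c_2\omega^{m-2}.
\end{gathered}
\end{equation}
Bochner-flat K\"ahler metrics are extremal, and $M$ carries one \cite{Br}. Up to automorphisms and scale, it is the only extremal K\"ahler metric on $M$ \cite[\S3.3]{ACGT}.

\subsection{An auxiliary function}
For real $0<a\le b$ define $\Phi(a,b)>0$ by
\begin{equation}\label{eq:Phi}
\Phi(a,b)^2=27\max_{0\le x\le a}x(a-x)(b-x).
\end{equation}
It is strictly increasing in each variable. There are unique $0<\xi\le\eta$ with
\begin{equation}\label{eq:xi}
3a=\xi(\xi+2\eta),\qquad 3b=\eta(\eta+2\xi),
\end{equation}
and the maximum is attained at $x=\xi\eta/3$. With $D=a^2-ab+b^2$, substitution gives
\begin{equation}\label{eq:Phi2}
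\begin{gathered}
\Phi=\xi\eta(\xi+\eta),\qquad \xi\eta=a+b-\sqrt D,\\
\Phi^2=2D^{3/2}+(a+b)(2a-b)(2b-a).
\end{gathered}
\end{equation}

\subsection{Exceptional weights}

\begin{lemma}\label{lem:exc}
Suppose that $\bN\ne\bN'$ have the same $e_k$ for all $k\ne m$. Then they have no entry in common, $a,a'\ge2$, and $\Phi(a,b)\ne\Phi(a',b')$.
\end{lemma}

\begin{proof}
Let $P=\prod(x-N_j)$ and $Q=\prod(x-N_j')$. Then $Q-P=Cx$ with $C\ne0$, so there is no common root. For positive integers, $e_1=e_{m+1}+m$ holds exactly when $a=1$. Hence $a=1$ if and only if $a'=1$, and this would give a common entry. So $2\le a<b$ and $2\le a'<b'$.

We may assume $b'<b$. Then $Cb=Q(b)>0$. The function $Q(x)/x$ equals $C$ at $a$ and at $b$, and is strictly increasing for $x>b'$. Hence $a<b'$. Since $Q(a),Q(b)>0$, the number of roots of $Q$ in $(a,b)$ is even and positive. These roots solve $-P(x)/x=C$, and $\log(-P(x)/x)$ has negative second derivative on $(a,b)$. So there are exactly two of them. Thus $a<a'<b'<b$, and $Q=(x-a')(x-b')Q_1$ with $0<Q_1(a)<Q_1(b)$. Now $Q(a)/a=Q(b)/b$ gives
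\[
\frac{(a-a')(a-b')}a>\frac{(b-a')(b-b')}b,\qquad\text{that is,}\qquad a'b'>ab.
\]
The affine function $(a'-x)(b'-x)-(a-x)(b-x)$ is therefore positive at $x=0$ and at $x=a$. By \eqref{eq:Phi}, $\Phi(a',b')>\Phi(a,b)$.
\end{proof}

\begin{lemma}\label{lem:count}
There are $O(X^{m+1-\frac1{m+1}+\varepsilon})$ exceptional vectors with $b\le X$.
\end{lemma}

\begin{proof}
For a pair as in Lemma \ref{lem:exc}, put $g_{ij}=\gcd(N_i,N'_j)$. The row products of this matrix are the $N_i$ and its column products are the $N_j'$. The equation $\sum N_i=\sum N'_j$ is linear in each $g_{ij}$, with coefficient $(N_i-N_j')/g_{ij}\neq0$. So the largest entry is determined by the others. The product of all $(m+1)^2$ entries is at most $X^{m+1}$, so the product of the others is at most $Y=X^{m+1-\frac1{m+1}}$. There are $O(Y^{1+\varepsilon})$ such tuples.
\end{proof}

\section{Topological integrals}\label{sec:top}

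Let $H_p(t)$ be the heat trace on $p$-forms of a compact K\"ahler orbifold of complex dimension $m$, and set
\[
\Theta_j(t)=\sum_{p=0}^{2m}(-1)^p(p-m)^{2j}H_p(t),\qquad 1\le j\le m.
\]
Since $H_{2m-p}=H_p$, these functions involve only the spectra with $p<m$. The \emph{smooth part} of $H_p$ is the formal series $(4\pi t)^{-m}\sum_kt^k\int\tr u_k^p$, where the $u_k^p$ are the usual local heat coefficients.

For manifolds the next proposition is essentially known. Its first part comes from \cite{GS} and \cite{Gr}; see also \cite{AG}. Its second part is the computation behind the torsion of \cite{BCOV}, combined with the identity of \cite{LW}.

\begin{proposition}\label{prop:top}
In the smooth part of $\Theta_j$, the coefficient of $t^{-j}$ is
\[
\frac{(2j)!}{j!\,(4\pi)^j}\int c_{m-j}\,\omega^j .
\]
In the smooth part of $\Theta_1$, the constant term is $\frac16\int(c_1c_{m-1}+m\,c_m)$.
\end{proposition}

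\begin{proof}
The endomorphisms of the exterior algebra are generated by two anticommuting Clifford actions $\mathsf c_i,\hat{\mathsf c}_i$, $1\le i\le 2m$. The supertrace vanishes on monomials of degree less than $4m$. The operator $p-m=\frac12\sum\mathsf c_i\hat{\mathsf c}_i$ has degree $2$, and so does the curvature of $\nabla$. In $\Delta=\nabla^*\nabla+W$, the term $W$ has degree $4$, with top part proportional to $\sum R_{ijkl}\mathsf c_i\mathsf c_j\hat{\mathsf c}_k\hat{\mathsf c}_l$.

The coefficient $u_k$ is a universal polynomial of weight $2k$ in $W$, the curvatures and their derivatives. Hence $u_k=(-W)^k/k!$ modulo terms of degree less than $4k$. For $k=m-j$, the supertrace of $(p-m)^{2j}u_k$ is thus a constant multiple of the Lipschitz--Killing curvature
\[
\delta^{i_1\dots i_{2k}}_{l_1\dots l_{2k}}\,R_{i_1i_2l_1l_2}\cdots R_{i_{2k-1}i_{2k}l_{2k-1}l_{2k}} .
\]
For a K\"ahler metric this is a constant multiple of $c_k\wedge\omega^j/\omega^m$, where $c_k$ is the Chern form \cite[Ch.~7]{Gr}. To find the constant, take the product of a K\"ahler manifold $X$ of dimension $k$ and a flat complex torus $T$ of dimension $j$. There
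\[
\sum_p(-1)^pe^{s(p-m)}H_p\sim\big(\chi(X)+O(s^2)\big)(2\cosh s-2)^j\,\frac{\vol T}{(4\pi t)^j},
\]
and the coefficient of $s^{2j}$ gives the first assertion.

For the second, start with a compact K\"ahler manifold. Let $H_{p,q}=H_{q,p}$ be the heat trace on $(p,q)$-forms, and put $\bar p=p-\frac m2$, $\bar q=q-\frac m2$. Then
\[
\Theta_1=2\sum(-1)^{p+q}\bar p^{\,2}H_{p,q}+2\sum(-1)^{p+q}\bar p\,\bar q\,H_{p,q}.
\]
In terms of Chern roots $x_i$, let
\[
U(s)=\Td\sum_p(-1)^pe^{s\bar p}\ch(\Omega^p)=\prod_i\Big(x_i\cosh\frac s2-x_i\coth\frac{x_i}2\sinh\frac s2\Big).
\]
By Riemann--Roch the first sum equals $\int U''(0)=\int(\frac m{12}c_m+\frac16c_1c_{m-1})$. By \cite[Theorem 2.16]{BGS}, the constant term of $\sum_q(-1)^qq\,H_{p,q}$ is $\int(m\Td-\Td')\ch(\Omega^p)$, where $\Td'=\sum_i\partial\Td/\partial x_i$. Now $\frac m2-\Td'/\Td=\frac1{12}c_1+\cdots$ and $U'(0)=-c_{m-1}+\cdots$, with dots denoting higher degrees. So the second sum has constant term $-\frac1{12}\int c_1c_{m-1}$. This proves the formula for manifolds.

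To pass to orbifolds we use the theorem of Alexakis and Hirachi \cite{AH}: a local K\"ahler invariant of geometric weight $m$, whose integral over compact $m$-dimensional K\"ahler manifolds depends only on the K\"ahler class, is a Chern polynomial plus the divergence of a local invariant. Apply it to the local constant term of $\Theta_1$. Chern numbers satisfy no linear relation on products of projective spaces, so the Chern polynomial is $\frac16(c_1c_{m-1}+mc_m)$. The divergence integrates to zero on an orbifold as well.
\end{proof}

\section{Closed geodesics of extremal metrics}\label{sec:geo}

\subsection{The geodesic equation}
Put $f(z)=\sum N_j|z_j|^2$ on $S^{2m+1}$. The Bochner-flat metric of $M$ is induced by $f^{-1}|dz|^2$ on the contact distribution $z^\perp$; see \cite{We,DaG} and \cite[\S3.3]{ACGT}. We use this normalization in the present section. The K\"ahler class is then $\pi h$, so the mean scalar curvature is
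\begin{equation}\label{eq:mean}
\bar\tau=4m\,e_1 .
\end{equation}

On $\C^{m+2}$ let $\langle Z,W\rangle=-Z_0\overline W_0+\sum_{j\ge1}Z_j\overline W_j$ and $A=\operatorname{diag}(0,N_1,\dots,N_{m+1})$. Then $M$ is the quotient of
\[
S=\{Z:\ \langle Z,Z\rangle=0,\ \langle AZ,Z\rangle=1\}
\]
by the torus $\{e^{i\varphi}e^{i\theta A}\}$, through $z_j=Z_j/Z_0$. The horizontal space at $Z$ is the Hermitian complement $\{Z,AZ\}^\perp$. On it $\langle V,V\rangle=|Z_0|^2|dz(V)|^2$, and $|Z_0|^2=1/f$. So the quotient metric is the Bochner-flat one.

A unit speed geodesic lifts to a horizontal geodesic $Z(t)$ of $S$. Thus $\langle\dot Z,Z\rangle=\langle\dot Z,AZ\rangle=0$, $\langle\dot Z,\dot Z\rangle=1$, and $\ddot Z$ is a real combination of the normals $Z$ and $AZ$. Differentiating the two horizontality conditions gives
\begin{equation}\label{eq:hill}
\ddot Z=(\alpha-A)Z,\qquad \alpha=\langle A^2Z,Z\rangle-\langle A\dot Z,\dot Z\rangle .
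\end{equation}
With $c=\dot Z_0/Z_0$, the vector $V=\dot Z-cZ$ has $V_0=0$ and $\langle V,V\rangle=1$. Hence $\langle A\dot Z,\dot Z\rangle=\langle AV,V\rangle-|c|^2\le b$. Also $\langle A^2Z,Z\rangle\ge1$, and so
\begin{equation}\label{eq:alpha}
-\alpha\le b-1 .
\end{equation}
The geodesic closes at time $L$ if and only if $Z(t+L)=e^{i\varphi}e^{i\theta A}Z(t)$ for some $\varphi,\theta$. This includes geodesics through singular points. In that case $\alpha$ is periodic, and each coordinate solves Hill's equation, as in the Neumann problem \cite{Mo}.

\subsection{The shortest closed geodesic}

\begin{proposition}\label{prop:sys}
Suppose $a\ge2$. The shortest closed geodesic of $M$ has length $L_0=2\pi/\Phi(a,b)$. It is unique up to orientation, avoids the singular points, and is nondegenerate.
\end{proposition}

The proof reduces to solutions with constant $\alpha=-u^2$, where $u\ge0$ and $Z_0$ has frequency $u$. A coordinate of weight $n_i$ then has frequencies $\nu_i=\pm\sqrt{n_i+u^2}$, and the closing condition for such a frequency is
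\begin{equation}\label{eq:close}
(\nu_i-u)L\equiv\theta n_i\pmod{2\pi}.
\end{equation}
If this holds for two distinct weights, eliminating $\theta$ gives $L\Psi_{ij}\in2\pi\Z$, where
\[
\Psi_{ij}=|n_j(\nu_i-u)-n_i(\nu_j-u)|=|(\nu_i-u)(\nu_j-u)(\nu_i-\nu_j)|\neq0 .
\]

\begin{lemma}\label{lem:three}
If $u^2\le b/3$, $L>0$, and \eqref{eq:close} holds for three distinct weights with any choice of signs, then $L>L_0$.
\end{lemma}

\begin{proof}
We need a pair with $\Psi_{ij}<\Phi=\Phi(a,b)$. Suppose first that $a\le2b/3$. Two of the weights satisfy $n_i<n_j\le a$, and
\[
\Psi_{ij}\le n_j|\nu_i|+n_i|\nu_j|+(n_j-n_i)u\le2a\sqrt{a+u^2}\le2a\sqrt b .
\]
Taking $x=a/2$ in \eqref{eq:Phi} gives $\Phi^2\ge\frac92a^2b>\Psi_{ij}^2$.

Now suppose $a>2b/3$. Choose $\nu_i,\nu_j$ of the same sign, and let $y_1<y_2$ be the numbers $|\nu_i-u|$, $|\nu_j-u|$. Then $y_2\le\sqrt{4b/3}+\sqrt{b/3}=\sqrt{3b}$ and $\Psi_{ij}=y_1y_2(y_2-y_1)\le y_2^3/4$. So $\Psi_{ij}^2\le\frac{27}{16}b^3$, whereas $x=b/3$ in \eqref{eq:Phi} gives $\Phi^2\ge2b^3$.
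\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sys}]
Taking $x=1$ in \eqref{eq:Phi} gives $\Phi^2\ge27(b-1)>4(2b-1)$. Hence
\begin{equation}\label{eq:short}
L_0<\pi/\sqrt{2b-1}.
\end{equation}
Consider a closed geodesic of length $L\le L_0$. Let $n_1<\dots<n_r$ be the weights of the coordinates $Z_j$, $j\ge1$, that do not vanish identically, and discard the vanishing coordinates. Put $x_i(t)=n_i\sum_{N_j=n_i}|Z_j|^2$, so that $\sum x_i=1$.

\emph{Step 1: the $x_i$ are constant.} For $\lambda\in(0,b)$ different from the $n_i$, let $B=(A-\lambda)^{-1}$ and
\[
G_\lambda(t)=\langle BZ,Z\rangle=\frac1\lambda\sum_i\frac{x_i(t)}{n_i-\lambda}.
\]
For a dense set of $t$ all $x_i$ are positive. The last sum then increases between its poles and has one zero in each $(n_i,n_{i+1})$, and these zeros determine the $x_i$. So if the $x_i$ are not constant, one of the zeros moves, and for some $\lambda$ the $L$-periodic function $G_\lambda$ changes sign.

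Put $G_1=\operatorname{Re}\langle B\dot Z,Z\rangle$ and $G_2=\langle B\dot Z,\dot Z\rangle$. By \eqref{eq:hill} and the constraints,
\[
\dot G_\lambda=2G_1,\qquad \dot G_1=G_2+(\alpha-\lambda)G_\lambda,\qquad \dot G_2=2(\alpha-\lambda)G_1 .
\]
This is the symmetric square of the equation $\ddot y=(\alpha-\lambda)y$. So $G_\lambda$ is a quadratic form in a fundamental pair of solutions. Since it changes sign, it is a product of two real solutions. It has three zeros in some closed interval of length $L$, and two of them belong to the same factor. By \eqref{eq:alpha}, $\lambda-\alpha\le2b-1$. Sturm comparison gives $L\ge\pi/\sqrt{2b-1}$, contradicting \eqref{eq:short}.

\emph{Step 2: only two weights occur.} Now $|Z_0|^2=\sum x_i/n_i$ is constant. From $\ddot Z_0=\alpha Z_0$ we get $Z_0=Z_0(0)e^{iut}$ and $\alpha=-u^2$. Reversing time if necessary, take $u\ge0$. If both frequencies $\pm\sqrt{n_i+u^2}$ occurred for one weight, \eqref{eq:close} would give $L\sqrt{n_i+u^2}\ge\pi$, contradicting \eqref{eq:alpha} and \eqref{eq:short}. So each weight has a single frequency $\nu_i$. With $s_i=x_i/n_i>0$, horizontality reads
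\begin{equation}\label{eq:mom}
\sum s_i(\nu_i-u)=0,\qquad\sum s_i\nu_i(\nu_i^2-u^2)=0 .
\end{equation}
Both signs occur among the $\nu_i$, so $r\ge2$. Subtracting $2u^2$ times the first equation from the second gives $\sum s_i(\nu_i-u)^2(\nu_i+2u)=0$. Hence some $\nu_i\le-2u$, which implies $u^2\le b/3$. By Lemma \ref{lem:three}, $r=2$.

\emph{Step 3: identification.} For $r=2$, \eqref{eq:mom} gives $\nu_1+\nu_2+u=0$ and $\nu_2<0<\nu_1$. The numbers $\xi=\nu_1-u$ and $\eta=\nu_1+2u$ solve \eqref{eq:xi} for the pair $(n_1,n_2)$, and $\Psi_{12}=\xi\eta(\xi+\eta)=\Phi(n_1,n_2)$. Monotonicity of $\Phi$ forces $(n_1,n_2)=(a,b)$ and $L=L_0$. This determines $u$, $\nu_i$ and $s_i$, and hence a single circle in the regular part of $\C P^1(a,b)\subset M$. Conversely these values define a horizontal solution of \eqref{eq:hill}. It satisfies \eqref{eq:close} at time $L_0$ for a suitable $\theta$, because $\gcd(a,b)=1$.

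\emph{Step 4: nondegeneracy.} The surface $\C P^1(a,b)$ is totally geodesic, so the Poincar\'e map splits into normal and tangential parts. For $l<m$ the linearized equation for $Z_l$ is $\ddot y=-(N_l+u^2)y$. An eigenvalue $1$ in this direction would mean that \eqref{eq:close} holds at time $L_0$ for the third weight $N_l<a$. Lemma \ref{lem:three} excludes this.

On $\C P^1(a,b)$ use the coordinates $y=ab/f$ and $\psi=b\arg z_m-a\arg z_{m+1}$. The metric is
\[
\frac{dy^2}{4F}+\frac{F\,d\psi^2}{a^2b^2(b-a)^2},\qquad F=y(y-a)(b-y),
\]
with Gauss curvature $K=-2F''$. Our geodesic is the parallel on which $F'=0$, and there $K=4\sqrt D<4b$. The tangential Poincar\'e map is a rotation by $L_0\sqrt K$, which lies in $(0,2\pi)$ by \eqref{eq:short}.
\end{proof}

\begin{corollary}\label{cor:wave}
If extremal metrics on $\C P^m(\bN)$ and $\C P^m(\bN')$ are isospectral on functions and $a,a'\ge2$, then $\Phi(a,b)^2/e_1=\Phi(a',b')^2/e_1'$.
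\end{corollary}

\begin{proof}
The positive singular support of the wave trace of an orbifold consists of lengths of closed geodesics; see \cite[\S2]{GUW} and \cite{SU}. A nondegenerate primitive closed geodesic in the regular part contributes the Duistermaat--Guillemin singularity \cite{DG}. Its leading coefficient is nonzero and is the same for both orientations. So the spectrum determines the length of the shortest closed geodesic, as the first positive singularity. It determines $\bar\tau$ through the first two heat coefficients, to which isolated singularities do not contribute when $m\ge2$ (see \eqref{eq:heat}). By \eqref{eq:mean}, the scale invariant product $L_0^2\bar\tau$ equals $16m\pi^2e_1/\Phi(a,b)^2$.
\end{proof}

\section{Heat invariants}\label{sec:heat}

By \cite{DP,DGGW,GGKMSS}, as $t\to0^+$,
\begin{equation}\label{eq:heat}
H_p(t)\sim(\text{smooth part})+\sum_i\frac1{N_i}\sum_{1\ne\gamma\in\Z_{N_i}}\sum_{k\ge0}b_k^p(\gamma)t^k,
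\qquad b_0^p(\gamma)=\frac{\tr\Lambda^p\gamma}{\det(I-\gamma)} .
\end{equation}
Here $\gamma$ acts on the real tangent space. The coefficient $b_k^p(\gamma)$ is a universal polynomial in the derivatives of the metric at the singular point, with $2k$ derivatives in each monomial.

\begin{proposition}\label{prop:const}
For every K\"ahler metric on $\C P^m(\bN)$, the constant term of $\Theta_1$ is
\[
\frac16\Big(\frac{e_1e_{m-1}}{e_{m+1}}+m\,e_1\Big).
\]
\end{proposition}

\begin{proof}
If $\gamma$ has rotation angles $\phi_1,\dots,\phi_m$, then
\[
\sum_p(-1)^pe^{s(p-m)}b_0^p(\gamma)=\prod_j\frac{2\cosh s-2\cos\phi_j}{2-2\cos\phi_j}.
\]
The second derivative at $s=0$ is $2\sum_j(2-2\cos\phi_j)^{-1}$. We use the classical sums over the $n$-th roots of unity $\zeta\ne1$:
\begin{equation}\label{eq:sums}
\sum|1-\zeta|^{-2}=\frac{n^2-1}{12},\qquad\sum|1-\zeta|^{-4}=\frac{(n^2-1)(n^2+11)}{720}.
\end{equation}
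The first shows that the $i$-th point contributes $\frac m6(N_i-1/N_i)$. Add the smooth part from Proposition \ref{prop:top}. By \eqref{eq:chern}, the terms in $\sum1/N_i$ cancel.
\end{proof}

\begin{remark}\label{rem:error}
In \cite[\S5]{ADFG} (we refer to the arXiv version), the factor $\binom{2m}p$ is used in place of $\tr\Lambda^p\gamma$. The flat orbifold $T^4/\{\pm1\}$ shows that this is incorrect. Its heat trace on $1$-forms is $2H_0^{T^4}-2$, with constant term $-2$, whereas the binomial factor predicts $+2$. For a weighted projective plane, Proposition \ref{prop:const} says that $4H_0-H_1=\Theta_1/2$ has constant term $e_1^2/(12e_3)+e_1/6$. The proof in \cite{ADFG} has $e_2/(6e_3)$ in place of $e_1/6$.
\end{remark}

For the rest of this section let $m=2$, $\beta=e_1^2/e_3$ and $\chi=e_2/e_3$. Let $\fa$ be the constant term of $H_0$. Its smooth part is $\frac1{360\cdot16\pi^2}\int(2|R|^2-2|Ric|^2+5\tau^2)$, so \eqref{eq:apte} and \eqref{eq:heat} give, as in \cite{ADFG},
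\begin{equation}\label{eq:a}
\fa=\frac1{960\pi^2}\int\tau^2+\frac\chi{90}-\frac\beta{120}+T .
\end{equation}
Here $T=T(N_1;N_2,N_3)+T(N_2;N_1,N_3)+T(N_3;N_1,N_2)$, where
\[
T(n;k,l)=\frac1n\sum_{\zeta^n=1,\ \zeta\ne1}|1-\zeta^k|^{-2}|1-\zeta^l|^{-2}.
\]
The extremal metric has $\int\tau^2=96\pi^2(\beta-2\chi)$ by \cite[\S4]{ADFG}. For this metric, therefore,
\begin{equation}\label{eq:aext}
720\,\fa=66\beta-136\chi+720\,T,\qquad\text{and}\qquad \fa\ge T\ge\frac{b^2-1}{48b}.
\end{equation}
The inequalities follow from $\beta\ge3\chi$, $|1-\zeta^l|\le2$ and \eqref{eq:sums}. The use of denominators to recover $e_3$ is suggested in \cite[\S6.2]{ADFG}. We need the following precise form of it.

\begin{lemma}\label{lem:den}
For the extremal metric, let $d$ be the least common denominator of $\beta$ and $720\,\fa$. Then $d\mid e_3$ and $e_3\mid147\,d$.
\end{lemma}

\begin{proof}
Fix a prime $r$, and let $\Z_{(r)}$ be the ring of rationals with denominator prime to $r$. We claim that, if $k,l$ are prime to both $n$ and $r$,
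\begin{equation}\label{eq:cong}
720\,T(n;k,l)\equiv-\frac1n\Big(\frac{3k^2}{l^2}+\frac{3l^2}{k^2}+5\Big)\pmod{\Z_{(r)}} .
\end{equation}
Put $y=2-x-x^{-1}$. Then $2-x^k-x^{-k}=y\,U_k(y)$, with $U_k\in\Z[y]$ and $U_k(0)=k^2$. The resultant of $(x^k-1)/(x-1)$ and $x^n-1$ is $\pm k$, so $U_k$ is a unit in $\Z_{(r)}[x]/(x^n-1)$. Thus
\[
\frac1{y^2U_kU_l}=\frac{\kappa_0}{y^2}+\frac{\kappa_1}y+V(y),
\]
where $\kappa_0,\kappa_1\in\Z_{(r)}$ and $V$ defines an element of that ring. The average of $V$ over all $n$-th roots of unity lies in $\Z_{(r)}$. By \eqref{eq:sums},
\[
720\,T(n;k,l)\equiv-\big(11\kappa_0+60\kappa_1+720V(0)\big)/n .
\]
For $x=e^{i\phi}$ we have $1/y=\phi^{-2}+\frac1{12}+\frac1{240}\phi^2+\cdots$. So the bracket is $720$ times the constant Laurent coefficient of $(2-2\cos k\phi)^{-1}(2-2\cos l\phi)^{-1}$. This coefficient is $\frac1{240}(k^2/l^2+l^2/k^2)+\frac1{144}$, which proves \eqref{eq:cong}.

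If $r\nmid n$, we can make $k,l$ prime to $r$ by changing them modulo $n$, and so $720\,T(n;k,l)\in\Z_{(r)}$. In particular $r\nmid d$ when $r\nmid e_3$. Suppose that $r$ divides the weight $n$. Let $k,l$ be the other weights and put $\delta=(k+l)^2/(kl)\in\Z_{(r)}$. Modulo $\Z_{(r)}$ we have $\chi\equiv1/n$, and \eqref{eq:aext} and \eqref{eq:cong} give
\[
\beta\equiv\frac\delta n,\qquad 720\,\fa-66\beta\equiv-\frac{3(\delta^2-4\delta+49)}n .
\]
The ideal generated by the two numerators contains $147$. The lemma follows.
\end{proof}

\section{Hearing the weights}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:1}}
Singular points do not contribute negative powers of $t$. By Proposition \ref{prop:top} and \eqref{eq:chern}, the spectra determine $\sigma^{m-k}e_k/e_{m+1}$ for $0\le k<m$. Eliminating $\sigma$, we obtain
\[
e_k/e_1^k\quad(k<m)\qquad\text{and}\qquad e_1^m/e_{m+1}.
\]
These give $e_1e_{m-1}/e_{m+1}$. Proposition \ref{prop:const} then gives $e_1$, and hence $\sigma$ and every $e_k$ with $k\ne m$. Together with Lemma \ref{lem:count}, this proves (1).

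Now let $m\ge3$. Then $e_2$ is known, so by \eqref{eq:apte} the spectra determine $\int(\tau^2-2|Ric|^2)$ and $\int(|R|^2-4|Ric|^2+\tau^2)$. The coefficient of $t^{2-m}$ in $H_0$ determines $\int(2|R|^2-2|Ric|^2+5\tau^2)$. These three combinations are linearly independent. The squared norm of the Bochner tensor is a universal combination of $|R|^2$, $|Ric|^2$ and $\tau^2$, so its integral is determined too.

In the situation of (2), the second metric is therefore Bochner-flat, and so extremal. If $\bN\ne\bN'$, Lemma \ref{lem:exc} contradicts Corollary \ref{cor:wave}, because $e_1=e_1'$. Hence $\bN=\bN'$. The two extremal metrics have equal volume, so they are isometric. \qed

\subsection{The function spectrum: proof of Theorem \ref{thm:2}}
Consider two extremal planes that are isospectral on functions. The first three heat coefficients give $\beta=\beta'$ and $\fa=\fa'$. Put $\rho=e_1'/e_1$, and assume $\rho\ge1$. Then $\rho^2=e_3'/e_3$, and by Lemma \ref{lem:den} this is a quotient of two divisors of $147=3\cdot7^2$. Hence $\rho=1$ or $\rho=7$. We exclude $\rho=7$ in three cases.

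If $\bN'=(1,1,k)$, then $49\mid k$ and $7\mid k+2$, which is impossible.

If $\bN=(1,1,k)$, the entries of $\bN'$ are $49x,y,z$ in some order, with $xyz=k$ and $49x+y+z=7(xyz+2)$. Thus $y+z=7s$ and $x(7-yz)=2-s$ for an integer $s\ge1$. Since $yz\ge7s-1$, this forces $s=1$, $x=1$ and $\{y,z\}=\{1,6\}$. So $\bN=(1,1,6)$ and $\bN'=(1,6,49)$. But \eqref{eq:sums} and \eqref{eq:aext} give $\fa=1367/1440$ and $\fa'\ge50/49$.

In the remaining case $a,a'\ge2$, and Corollary \ref{cor:wave} gives
\begin{equation}\label{eq:seven}
\Phi(a',b')^2=7\,\Phi(a,b)^2 .
\end{equation}
By \eqref{eq:Phi2}, either both of $D,D'$ are squares or neither is. If neither is, comparing irrational parts gives $D'^3=49D^3$, and $49$ is not a cube. If $D$ is a square, then $\xi\eta$ and $\xi^2=3a-2\xi\eta$ are rational. Write $(\xi,\eta)=\sqrt\kappa\,(p,q)$ with $\kappa$ rational and $p,q$ coprime integers. Then $3a=\kappa p(p+2q)$ and $3b=\kappa q(q+2p)$. The greatest common divisor of $p(p+2q)$ and $q(q+2p)$ divides $3$, and $\gcd(a,b)=1$, so $\kappa\in\{1,3\}$. Therefore $\Phi(a,b)^2=\kappa^3p^2q^2(p+q)^2$ has even $7$-adic valuation. The same holds for $\Phi(a',b')^2$, contradicting \eqref{eq:seven}.

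Thus $e_1=e_1'$ and $e_3=e_3'$. Lemma \ref{lem:exc} and Corollary \ref{cor:wave} now give $\bN=\bN'$, and the metrics are isometric because their volumes agree.

For the last assertion, assign to a K\"ahler metric the sequence consisting of $\fa$ and the normalized eigenvalues $\lambda_k\vol^{1/2}$. This is a continuous, scale invariant map to the metrizable space $\R^{\mathbb N}$, and it depends only on the spectrum. The extremal metrics of different planes have distinct images. These images form a closed discrete set, since $\fa\to\infty$ with $b$ by \eqref{eq:aext}. Choose pairwise disjoint open neighborhoods of them, and on each plane take the preimage of its own neighborhood. \qed

\subsection{The limits of heat invariants: proof of Theorem \ref{thm:3}}
Necessity was shown in the proof of Theorem \ref{thm:1}(1), which uses only heat coefficients. We prove sufficiency in (2). For (1), omit everything that concerns $\Theta_1$, including perturbation (A) below.

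Call the planes $M$ and $M'$. We may assume that $M$ is singular, since otherwise both are $\C P^2$. Fix K\"ahler classes of equal volume. Since $H_2=3-2H_0+2H_1$, it suffices to match the expansions of $H_0$ and $\Theta_1=2(4H_0-H_1)$. Their negative powers agree for all metrics in these classes, and so does the constant term of $\Theta_1$. For a pair of metrics, put $E_0=\fa-\fa'$. For $j\ge1$, let $E_j\in\R^2$ be the difference of the coefficients of $t^j$ in $(H_0,\Theta_1)$.

Call a pair \emph{$j$-good} if $E_0=\dots=E_j=0$ and $(E_0,\dots,E_j)$ is a local diffeomorphism on some finite-dimensional family of changes of the K\"ahler potentials.

The functional $\int\tau^2$ is unbounded on a K\"ahler class. To see this, add a potential $k^{-3}\psi\cos(k\operatorname{Re}z_1)$, with $\psi$ a cutoff in a regular chart, and let $k\to\infty$. By \eqref{eq:a} and continuity, we can choose metrics for which $\fa=\fa'$ exceeds both extremal values. These metrics are not extremal, so the first variation of $E_0$ is nonzero. The pair is $0$-good.

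We now show that, for $j\ge1$, a $(j-1)$-good pair is a $C^{j-1}$-limit of $j$-good pairs. Use holomorphic charts in which the metric is Euclidean at the origin, and add potentials of two kinds.
\begin{itemize}
\item[(A)] At a singular point of $M$, in coordinates diagonalizing the isotropy, add $v\,\varepsilon^{2j+2}\psi_1(z/\varepsilon)$. Here $\psi_1$ is torus invariant and compactly supported. Near $0$ it is the multiple of $|z_1|^{2j+2}$ for which the metric changes by $v|z_1|^{2j}|dz_1|^2$.
\item[(B)] At a regular point, add $s\,\varepsilon^{j+2}\psi_2(z/\varepsilon)$, where $\psi_2\ne0$ is compactly supported.
\end{itemize}
The metric changes by a tensor of the form $\varepsilon^kK(z/\varepsilon)$, with $k=2j$ in (A) and $k=j$ in (B). We find the limiting effect on the coefficients of $t^i$, $0\le i\le j$, as $\varepsilon\to0$.

The smooth part of such a coefficient is the integral of a local expression with $2i+4$ derivatives in each monomial. Expand it in the perturbation. The linear term is the integral of the potential against a smooth function, and tends to zero. The terms of degree $r\ge2$ are $O(\varepsilon^{rk-2i})$, because the support has volume $O(\varepsilon^4)$. So the only surviving term has $r=2$ and $k=i=j$. It arises from (B), and its limit is $s^2Q(\psi_2)$, where $Q$ is the quadratic term at the flat metric.

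By translation invariance, unitary invariance and homogeneity, $Q(\psi)$ is a fixed vector in $\R^2$ times $\int|\nabla^{j+4}\psi|^2$. This vector can be computed on a torus, using potentials that depend on $z_1$ alone. The metric is then the product of a two-torus and a flat two-torus, for which $H_1=4H_0$. On a surface, the coefficient of $t^{j+1}$ in $H_0$ has as its quadratic part a nonzero multiple of $\int|\nabla^j\tau|^2$ \cite{OPS}. Hence $Q(\psi_2)=(q,0)$ with $q\ne0$.

The singular terms are changed only by (A), which preserves the $(2j-1)$-jet of the metric at the origin. So $b_i^p$ is unchanged for $i<j$, and $E_j$ changes by $vV$ for a vector $V$ independent of $\varepsilon$. By homogeneity, $V$ can be computed on the product of the surface $(1+v|z_1|^{2j})|dz_1|^2$ with $\C$.

For $\gamma=(\zeta_1,\zeta_2)$, let $k_1(t)$ and $k_2=|1-\zeta_2|^{-2}$ be the fixed point contributions of the two factors on functions. By the local Lefschetz formula, their contributions on $1$-forms are $2k_1-1$ and $2k_2-1$. So $\gamma$ contributes $k_1+k_2$ to $4H_0-H_1$. By Duhamel's formula,
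\[
\frac{\partial k_1}{\partial v}\Big|_{v=0}
=-t\frac{\partial}{\partial t}\int_\C|z|^{2j}\,\frac{e^{-|1-\zeta_1|^2|z|^2/4t}}{4\pi t}
=-\frac{j\cdot j!\,(4t)^j}{|1-\zeta_1|^{2j+2}} .
\]
This is negative for every $\gamma$, so the second component of $V$ is nonzero.

Let $w$ parametrize the family in the definition of the $(j-1)$-good pair. Apply (A) and (B) on $M$ with parameters $v$ and $s$, and apply (B) on $M'$ with a fixed parameter $s_0$. The estimates above also hold for first derivatives in the parameters. Thus $(E_0,\dots,E_j)$ converges, locally in $C^1$, to
\[
\big(E_0(w),\dots,E_{j-1}(w),\ E_j(w)+vV(w)+s^2Q(w)-s_0^2Q'(w)\big),
\]
where $V(0)=V$ and $Q(0)=Q'(0)=(q,0)$. For large $s_0$ this map has a zero with $w=0$ and $s\ne0$. Its Jacobian there is block triangular and invertible. The zero therefore persists for small $\varepsilon$ and gives a $j$-good pair, which tends to the original pair in $C^{j-1}$.

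Iterate, making the $j$-th change smaller than $c\,2^{-j}$ in $C^{j-1}$, with $c$ small enough to preserve positivity. The pairs converge in $C^\infty$ to a pair of K\"ahler metrics for which every $E_j$ vanishes. \qed

\end{document}
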